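\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\perp\!\!\!\!\perp}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\IC}{I_{\mathrm{Cox}}}
\newcommand{\IO}{I_{\mathrm{or}}}
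\newcommand{\IW}{I_{\mathrm{Wei}}}
\newcommand{\JC}{J_{\mathrm{Cox}}}
\newcommand{\JO}{J_{\mathrm{or}}}

\newtheorem{asp}{Assumption}
\crefname{asp}{Assumption}{Assumptions}
\newtheorem{exmp}{Example}
\crefname{exmp}{Example}{Examples}
\newtheorem{prop}{Proposition}
\crefname{prop}{Proposition}{Propositions}
\newtheorem{thm}{Theorem}
\crefname{thm}{Theorem}{Theorems}
\newtheorem{lem}{Lemma}
\crefname{lem}{Lemma}{Lemmas}
\newtheorem{cor}{Corollary}
\crefname{cor}{Corollary}{Corollaries}
\newtheorem{defn}{Definition}
\crefname{defn}{Definition}{Definitions}
\newtheorem*{rem}{Remark}

\title{Sharp bounds on the efficiency lost by leaving the baseline hazard unspecified in Cox regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Cox regression is used on the understanding that little is lost by not modelling the baseline hazard.
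    \citet{cox1972regression} posed the size of this loss as an open problem, and the existing answers are formulas,
    local approximations and examples.
    In this work, we give a guarantee that holds for every covariate distribution, baseline hazard and covariate-independent
    censoring distribution.
    If failure is continuous and the relative risks differ by at most a factor $R$, then Cox regression has
    efficiency at least an explicit constant $\kappa(R) \geq 4R/(1+R)^2$ against every baseline model with a free scale.
    The constant is attained, and $\kappa(2) \approx 0.896$.
    For a randomized treatment, $R$ is the hazard ratio of the treatment alone, however strong the other covariates are.
    Next, we show that ties can make the loss strictly larger, but that the bound $4R/(1+R)^2$ holds under
    arbitrary ties once $R$ is replaced by $\min(R^{5/4}, 2R)$.
    We also bound the total loss over any number of coefficients, and the loss for Gaussian covariates and against Weibull
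    regression. The proofs use a renewal construction and a telescoping inequality for survival functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider estimating a regression coefficient from right-censored failure times. An analyst who uses the partial likelihood
assumes nothing about the baseline hazard, while an analyst who fits a correct parametric model obtains a smaller variance.
\citet{cox1972regression} thought it plausible that the difference is usually slight. He called the comparison of
efficiencies under different assumptions on the baseline hazard a ``major outstanding problem''.

The problem has two parts. The first is whether the partial likelihood is optimal when nothing is known about the baseline.
\citet{begun1983information} showed that it is for absolutely continuous failure times.
\citet{baer2026ties} recently derived the efficiency bound for general failure distributions, and proved that Cox's exact
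estimator attains it when there are finitely many mass points.

The second part is how much is lost by knowing nothing about the baseline. This is the part that bears on the choice between
Cox regression and a parametric model, and semiparametric efficiency does not address it.
\citet{kalbfleisch1974efficiency}, \citet{efron1977efficiency} and \citet{oakes1977asymptotic} derived formulas for the
loss and found it to be small for moderate effects in the cases they examined. Further cases were studied by
\citet{kay1979further} and \citet{jullum2019price}.
The formulas depend on the covariate distribution, the censoring distribution and the baseline hazard. To our knowledge, no
bound has been proved that holds over all three. For the Wilcoxon test such a guarantee has been available since
\citet{hodges1956efficiency}, who showed that its efficiency relative to the $t$-test is never below $0.864$.

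In this work, we make three contributions.
First, we find the exact worst-case efficiency of Cox regression for continuous failure times, as a function of the largest
hazard ratio. The worst case is an uncensored two-sample problem, and the competitor may know the baseline up to a
multiplicative constant. In a randomized trial with hazard ratio between $1/2$ and $2$ and censoring unrelated to treatment,
no such competitor can shorten the large-sample confidence interval by more than $5.4\%$.
Second, we prove a bound under arbitrary ties, with no restriction on the number or size of the mass points. It determines the
worst-case loss to within a factor $25/16$.
Third, we give guarantees for widely dispersed relative risks. These include a bound on the total loss that does not depend on
the number of covariates, and the constant $0.834$ against Weibull regression for uncensored data with Gaussian covariates
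and any effect size.
\Cref{sec:back} sets up the comparison, \cref{sec:bound,sec:wide} state the bounds, and \cref{sec:app} evaluates them.
All proofs are in the Supplementary Material, which follows \cref{sec:conc}.

\section{Background}
\label{sec:back}

In this section, we define the model and the two information matrices to be compared, and then review earlier calculations.

\subsection{The Cox model}

Let $\bL \in \R^p$ be baseline covariates with finite variance. Let $T$ and $C$ be failure and censoring times in
$(0,\infty]$ that are independent given $\bL$. We observe $\bL$, $X := T \wedge C < \infty$ and $\Delta := I(T \leq C)$, and
we assume $\P(\Delta=1)>0$. Write $\Lambda(t;\bl)$ for the conditional cumulative hazard of $T$, and put
\begin{equation*}
    S(t;\bl) := \P(T > t \mid \bL=\bl), \hspace{5mm} G(t;\bl) := \P(C \geq t \mid \bL=\bl).
\end{equation*}
As in \citet{baer2026ties}, $\delta F(t) := F(t)-F(t-)$ denotes a jump. We use the model of \citet{cox1972regression}, in which
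hazards are proportional off the mass points and odds are proportional at them.

\begin{defn}
\label{defn:cox}
    The Cox model holds if, for some $\bbeta \in \R^p$ and some finite, nondecreasing, right-continuous function $B$ on
    $[0,\infty)$ with $B(0)=0$,
    \begin{equation*}
        \d\Lambda(t;\bl) = \frac{e^{\bbeta^\top\bl}\,\d B(t)}{1+e^{\bbeta^\top\bl}\,\delta B(t)}.
    \end{equation*}
\end{defn}

We call $B$ the baseline. When $B$ is continuous it is the baseline cumulative hazard and there are no ties. In general it may
have a singular part and infinitely many jumps.

\subsection{The information matrices}

An assumption about the baseline restricts $B$ to a family $\mathcal B$. We consider families with a \emph{free scale},
meaning that they are closed under multiplication by positive constants. This says only that the regression has an intercept.
Exponential, Weibull, Gompertz, piecewise exponential, log-spline and monotone hazard models all qualify.
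The smallest such family containing the true baseline is $\{e^\alpha B : \alpha\in\R\}$, which we call the \emph{oracle model}.

Define the measure
\begin{equation}
    \mu(\d\bl,\d t) := \P(\bL\in\d\bl)\, G(t;\bl)\, S(t-;\bl)\, \{1-\delta\Lambda(t;\bl)\}\,\d\Lambda(t;\bl).
    \label{eq:mu}
\end{equation}
Its total mass $m$ lies in $(0,1]$. Put $\Q := \mu/m$, and write $(\bL,T)$ for the coordinates under $\Q$.

\begin{prop}
\label{prop:info}
    The efficient information matrices for $\bbeta$ in the Cox model and in the oracle model are
    \begin{equation*}
        \IC = m\,\E_\Q\{\Var_\Q(\bL\mid T)\}, \hspace{8mm} \IO = m \Var_\Q(\bL).
    \end{equation*}
\end{prop}
\noindent This restates the formulas of \citet{efron1977efficiency} and \citet{oakes1977asymptotic} and, with ties, Theorem 2 of
\citet{baer2026ties}.

\begin{exmp}[Continuous]
    If $B$ is continuous, then $m=\P(\Delta=1)$ and $\Q$ is the law of $(\bL,X)$ given $\Delta=1$. The relative efficiency is
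    the fraction of the covariate variance among the failures that their failure times leave unexplained.
\end{exmp}

\begin{exmp}[Discrete]
    If $B$ is a step function, then $\mu$ weights a time $t$ by the probability of being at risk times the binomial variance
    $\delta\Lambda(1-\delta\Lambda)$. The comparison is between a logistic regression with an intercept for each time and one
    with a single intercept and known offsets.
\end{exmp}

Often only some coefficients are of interest. Write $\bL=(\bA,\bV)$ and $\bbeta=(\btheta,\bgamma)$, where $\bV$ may be empty.
The information matrices $\JC$ and $\JO$ for $\btheta$ are the corresponding Schur complements, so that
\begin{equation}
\begin{split}
    \bz^\top \JC\, \bz &= m \min_{\bb,\, g(\cdot)} \E_\Q\{\bz^\top\bA-\bb^\top\bV-g(T)\}^2, \\
    \bz^\top \JO\, \bz &= m \min_{\bb,\, g_0\in\R} \E_\Q\{\bz^\top\bA-\bb^\top\bV-g_0\}^2 .
\end{split}
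\label{eq:schur}
\end{equation}

Our theorems are inequalities between these matrices, in the positive semidefinite order $\succeq$. They transfer to estimators
as follows. The Cox estimator has asymptotic variance $\JC^{-1}$ under the conditions of \citet{andersen1982cox} or, with
finitely many mass points, those of \citet[Theorem 3]{baer2026ties}. Every correct model with a free scale contains the oracle
model. By the convolution theorem \citep[Chapter 8]{van1998asymptotic}, a regular estimator in such a model has asymptotic
variance at least $\JO^{-1}$. Hence $\JC\succeq\kappa\JO$ means that the Cox estimator has efficiency at least $\kappa$, for
every contrast, against all of these estimators at once.

\subsection{Review of efficiency calculations}

\citet{kalbfleisch1974efficiency} compared the rank analysis of uncensored data with exponential regression. The efficiency is
one at $\bbeta=0$ and is approximately $1-\Var(\bbeta^\top\bL)$ nearby. \citet{efron1977efficiency} evaluated the two-sample
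problem under several censoring patterns, and \citet{oakes1977asymptotic} also treated time-dependent covariates and a class of
baselines that includes the Weibull. The efficiency tends to zero as the hazard ratio between two groups grows, so a bound
against the oracle must involve the effect size. The question is whether it must involve anything else.

Two ideas from other fields enter our proofs. One is the comparison of experiments of \citet{blackwell1953equivalent}. The
information in truncated and weighted distributions was studied by \citet{bayarri1987information} and
\citet{iyengar1999fisher}. The other is that the contraction coefficient of a Markov kernel is determined by two-point inputs
\citep{ordentlich2022strong}, for which it is given by the Le Cam divergence and bounded by the Hellinger distance
\citep[Appendix B]{polyanskiy2017strong}.

\section{The relative efficiency bound}
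\label{sec:bound}

In this section, we first show that censoring can be removed from the problem. We then give the sharp bound for continuous
failure times and the bound with ties.

\subsection{The effect of censoring}

Censoring reduces both information matrices, and it is not evident what it does to their ratio. The next result shows that it
can only help the Cox estimator, provided the covariate distribution among the failures is held fixed.

\begin{thm}
\label{thm:cens}
    Suppose that $B$ is continuous and $C \ind \bL$. Let $\IC^0$ and $\IO^0$ be the information matrices of the uncensored
    exponential model with the same $\bbeta$ whose covariate distribution is the law of $\bL$ given $\Delta=1$. Then
    \begin{equation*}
        \IC \succeq \P(\Delta=1)\,\IC^0, \hspace{8mm} \IO = \P(\Delta=1)\,\IO^0 .
    \end{equation*}
\end{thm}
\noindent The proof lays independent censoring intervals end to end and records where one exponential variable falls within
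its interval. By lack of memory, this generates an observed failure time from an uncensored one without using the covariates.

\subsection{The continuous case}

The main results use the following assumption.

\begin{asp}
\label{asp:design}
    (a) $C \ind \bA \mid \bV$. (b) There is a finite-valued function $U$ of $\bV$ such that $\bA\ind\bV\mid U$ and every
    function of $U$ is almost surely an affine function of $\bV$.
\end{asp}

Part (b) covers three common analyses.
\begin{itemize}
    \item All coefficients are of interest. Then $\bV$ is empty and part (b) is vacuous.
    \item The treatment $\bA$ is randomized. Then $U$ is constant, or is the randomization stratum with its indicators included
    in $\bV$. The remaining covariates are arbitrary.
    \item The adjustment variables are the indicators of a categorical confounder $U$. Then $\bA$ may depend on $U$ in any way.
\end{itemize}
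Define the largest hazard ratio due to $\bA$ as
\begin{equation*}
    R := \operatorname{ess\,sup} e^{\btheta^\top\bA} \big/ \operatorname{ess\,inf} e^{\btheta^\top\bA},
\end{equation*}
so that $R=e^{|\theta|}$ for a binary treatment. It does not involve $\bgamma$. Also define
\begin{equation}
    \kappa(R) := \min_{0\leq q\leq 1} \int_0^1 \frac{\d x}{1-q+qR\,x^{1-1/R}}, \hspace{8mm}
    \psi(R) := \frac{4R}{(1+R)^2}.
    \label{eq:kappa}
\end{equation}
The integral is the classical efficiency in the uncensored two-sample problem with hazard ratio $R$ and a fraction $q$ in the
high-risk group \citep{kalbfleisch1974efficiency,efron1977efficiency}.

\begin{thm}
\label{thm:main}
    Suppose that $B$ is continuous, \cref{asp:design} holds and $R<\infty$. Then
    \begin{equation*}
        \JC \succeq \kappa(R)\,\JO .
    \end{equation*}
    For every $R$, equality holds in an uncensored two-sample exponential model. Moreover, $\kappa(R)>\psi(R)$ for $R>1$, and
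    $\kappa(R)\sim(\log R)/R$ as $R\to\infty$.
\end{thm}

Thus no covariate distribution, in any dimension, and no censoring pattern allowed by \cref{asp:design} is worse for the Cox
estimator than two groups followed to the end. The proof also gives a two-sided variance formula in terms of event counts.

\begin{cor}
\label{cor:events}
    In the setting of \cref{thm:main}, let $A\in\{0,1\}$ be independent of $\bV$, and let $d_a := n\P(\Delta=1,A=a)>0$ be the
    expected number of failures in arm $a$ among $n$ subjects. Then
    \begin{equation*}
        \frac{1}{d_0}+\frac{1}{d_1} \;\leq\; \frac{1}{n\JC} \;\leq\;
        \frac{1}{\kappa(e^{|\theta|})}\left(\frac{1}{d_0}+\frac{1}{d_1}\right).
    \end{equation*}
\end{cor}

The left side is the exponential-model variance used in trial design \citep{rubinstein1981planning}; see
\citet{yang2026sample} for its recent use with Cox regression. The right side bounds its error whatever the accrual pattern,
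the baseline and the prognostic covariates are.

\begin{rem}
    The proof bounds $m\E_\Q\{\Var_\Q(\bA\mid\bV,T)\}$ from below. The same guarantee therefore holds when the Cox analysis is
    stratified on a finite-valued function of $\bV$.
\end{rem}

\subsection{The case with ties}

The constant $\kappa(R)$ is not valid when there are ties, as the following example shows.

\begin{exmp}[Discrete]
\label{exmp:two}
    Take two equally likely groups with relative risks $1$ and $R>1$. Let $B$ consist of two jumps, of sizes $\epsilon$ and
    $1/(R\epsilon)$, and censor the survivors after the second. As $\epsilon\to0$, the measure $\mu$ gives the two times masses
    $\epsilon\{(1,R)+o(1)\}/2$ in the first group and $\epsilon\{(R,1)+o(1)\}/2$ in the second. Under the limit of $\Q$, the two
    times are equally likely and each gives odds $R$ to one on a group. Hence $\IC/\IO\to\psi(R)<\kappa(R)$.
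\end{exmp}

The next result shows that this is nearly the worst that can happen. Define
\begin{equation*}
    R_\star := \frac{2R}{1+R^{-1/2}} \leq \min(R^{5/4},\,2R).
\end{equation*}

\begin{thm}
\label{thm:ties}
    Suppose that \cref{asp:design} holds and $R<\infty$. Then, for every baseline $B$,
    \begin{equation*}
        \JC \succeq \psi(R_\star)\,\JO .
    \end{equation*}
    If also $\sup_t \delta\Lambda(t;\bL)\leq \bar h$ almost surely, then $\JC\succeq\{c+(c-1)\bar h\}^{-2}\JO$, where
    $c:=\psi(R)^{-1/2}$.
\end{thm}

Together with \cref{exmp:two}, the theorem places the worst-case efficiency under ties in $[\psi(R_\star),\psi(R)]$. Since
$1-\psi(R)=\tanh^2\{(\log R)/2\}$, the losses at the two endpoints differ by at most a factor $25/16$. The efficiencies differ
by at most a factor $2$. For large $R$ the worst case is therefore of exact order $1/R$ with ties, compared with $(\log R)/R$
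without them. The second bound returns to $\psi(R)$ as the discrete hazards become small.

\subsection{Covariate-dependent censoring}

\Cref{asp:design}(a) cannot simply be dropped. Take $\beta=0$, $B(t)=t$ and a binary covariate with $\P(L=1)=q$. Censor the
group $L=1$ at time $\epsilon$ and leave the other uncensored. Then $\IC/\IO=1-qe^{-\epsilon}$, which can be arbitrarily
small. A bound survives if the covariate-dependent part of the censoring hazard is counted in the hazard ratio.

\begin{prop}
\label{prop:dep}
    Suppose that $B$ is continuous and
    \begin{equation*}
        G(t;\bl)=G_0(t)\exp\left\{-\int_0^t \lambda(u,\bl)\,\d B(u)\right\},
    \end{equation*}
    where $G_0$ is nonincreasing and $\lambda\geq0$ is measurable. If $e^{\bbeta^\top\bl}+\lambda(t,\bl)\in[r_0,r_0R_+]$ for
    constants $r_0>0$ and $R_+\geq 1$, all $t$ and almost all $\bl$, then $\IC\succeq\psi(R_+)\IO$.
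\end{prop}

\section{Widely dispersed relative risks}
\label{sec:wide}

A prognostic model may have a large or infinite $R$. In this section, we give three guarantees for that situation.

\subsection{The total loss}

When $\IO$ is nonsingular, let $e_1,\dots,e_p$ be the eigenvalues of $\IO^{-1}\IC$. These are the efficiencies of $p$
contrasts whose estimators are asymptotically uncorrelated in both models.

\begin{thm}
\label{thm:trace}
    Suppose that $\bV$ is empty, $C\ind\bL$, $R<\infty$ and $\IO$ is nonsingular. Then, for every $p$,
    \begin{equation*}
        \sum_{j=1}^p (1-e_j) \leq
        \begin{cases} e^{-1}\log R & \text{if $B$ is continuous,} \\ \tfrac58 \log R & \text{for every $B$.} \end{cases}
    \end{equation*}
\end{thm}

The loss is thus confined to a few directions. With $50$ covariates, no ties and a thousandfold range of relative risks, the
average of the $e_j$ is at least $0.949$.

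\subsection{Gaussian covariates}

For Gaussian covariates the variance of the linear predictor takes the place of its range.

\begin{thm}
\label{thm:gauss}
    Suppose that \cref{asp:design} holds and that $\bA$ is Gaussian given $U$, with $\Var(\btheta^\top\bA\mid U)\leq\sigma^2$.
    Then
    \begin{equation*}
        \JC \succeq (1+\nu\sigma^2/2)^{-2}\,\JO,
    \end{equation*}
    where $\nu=1$ if $B$ is continuous and $\nu=25/16$ for every $B$.
\end{thm}
\noindent For $\nu=1$ the bound is $1-\sigma^2+O(\sigma^4)$. It matches the local approximation of
\citet{kalbfleisch1974efficiency}, but holds for all $\sigma$ and under censoring.

\subsection{The Weibull model}

The usual parametric competitor also estimates a shape parameter. Against it there are bounds that do not involve the effect
size at all. Suppose that $B(t)=e^\alpha t^k$, and let $\IW$ be the information for $\bbeta$ when $\alpha$ and $k$ are unknown.
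Let $\mathcal D(Z)$ be the Kullback--Leibler divergence of the law of $Z$ from the Gaussian law with the same mean and
covariance. With $\gamma_{\mathrm E}$ denoting Euler's constant, put
\begin{equation*}
    \kappa_{\mathrm{Wei}} := 3e^{1+2\gamma_{\mathrm E}}/\pi^3 > 0.834 .
\end{equation*}

\begin{thm}
\label{thm:weibull}
    The following hold for every value of $\bbeta$.
    \begin{enumerate}
        \item[(a)] If there is no censoring and $\bL$ is Gaussian, then $\IC\succeq\kappa_{\mathrm{Wei}}\IW$.
        \item[(b)] If there is no censoring and $p=1$, then $\IC\geq\kappa_{\mathrm{Wei}}\,e^{-2\mathcal D(L)}\IW$.
        \item[(c)] If $p=1$, $L$ has a log-concave density, $C\ind L$ and $y\mapsto\P(C\geq e^y)$ is log-concave, then
        $\IC\geq\kappa_0\IW$ for an absolute constant $\kappa_0>0$.
    \end{enumerate}
\end{thm}
\noindent Part (c) includes administrative, uniform, exponential and Weibull censoring.

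\section{Application: advanced gastric cancer}
\label{sec:app}

In this section, we evaluate the bounds and apply them to a published analysis. \Cref{tab:bounds} lists their values. The
first row comes from numerically minimizing the integral in \cref{eq:kappa}, which is convex in $q$.

\begin{table}[ht]
\centering
\caption{Guaranteed efficiency of Cox regression relative to the oracle model, rounded down.}
\label{tab:bounds}
    \begin{tabular}{lccccc}
    \hline
    Largest hazard ratio $R$ & $1.25$ & $1.5$ & $2$ & $3$ & $4$ \\
    \hline
    No ties, sharp: $\kappa(R)$ & $0.987$ & $0.961$ & $0.896$ & $0.775$ & $0.681$ \\
    No ties, closed form: $\psi(R)$ & $0.987$ & $0.960$ & $0.888$ & $0.750$ & $0.640$ \\
    Arbitrary ties: $\psi(R_\star)$ & $0.981$ & $0.939$ & $0.838$ & $0.659$ & $0.531$ \\
    \hline
    \end{tabular}
\end{table}

\citet{baer2026ties} analyzed progression-free survival in $20$ chemotherapy trials, where the failure times are tied. The
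covariates were treatment and trial indicators, so \cref{asp:design}(b) holds with $U$ equal to the trial. The estimated log
hazard ratio was $-0.224$. Suppose that the model is correct and that censoring does not depend on treatment within a trial.
At the estimated effect, \cref{thm:ties} gives an efficiency of at least $0.98$. No model for the baseline with a free scale
could then reduce the asymptotic standard error by as much as $1\%$. This conclusion needs no information about the baseline,
the follow-up or the pattern of ties.

\section{Discussion}
\label{sec:conc}

Cox's expectation that little is lost can now be stated as a theorem. When censoring does not depend on the covariates of
interest, the loss is controlled by their hazard ratio alone, and for continuous failure times the worst case is known
exactly. For the effect sizes typical of clinical trials, a parametric baseline offers almost no gain for the regression
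coefficient. Other estimands can gain substantially \citep{jullum2019price}.

Several questions remain. With ties we have bracketed the worst case but have not found its exact value. We do not claim that
the constants in \cref{prop:dep} and \cref{sec:wide} are optimal. The proofs use that the covariates are fixed in time and
that $G$ is nonincreasing, so they do not cover time-dependent covariates or delayed entry. Some restriction is needed in the
first case, since a covariate that is nearly a function of time carries almost no information in the partial likelihood.

\appendix
\section*{Supplementary Material}

\section{Preliminary results}

\subsection{Proof of Proposition \ref{prop:info}}

Put $M(t) := I(X\leq t,\Delta=1)-\int_{(0,t]} I(X\geq u)\,\d\Lambda(u;\bL)$. Multiplying $e^{\bbeta^\top\bl}\,\d B(t)$ by
$e^{\epsilon f(\bl,t)}$ tilts the hazard off the mass points and the odds at them. The resulting score is
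$\int f(\bL,t)\,\d M(t)$. The martingale $M$ has predictable variation $\int I(X\geq u)(1-\delta\Lambda)\,\d\Lambda$, so
\begin{equation*}
    \E\left(\int f\,\d M\right)^2=\int f^2\,\d\mu .
\end{equation*}
The score for $\bbeta$ has $f=\bl$. The baseline scores have $f=g(t)$, with $g$ arbitrary in the Cox model and constant in the
oracle model. The scores for the covariate and censoring distributions are orthogonal to all of these; see
\citet[Proposition 2 and Theorem 1]{baer2026ties}. Projecting $\bl$ off the baseline directions in $L_2(\mu)$ gives both
formulas. \qed

\subsection{Reduction to one level of \texorpdfstring{$U$}{U}}
\label{sec:reduce}

Suppose that \cref{asp:design} holds, and that for a constant $\kappa\geq0$ and each $u$ with $\Q(U=u)>0$,
\begin{equation}
    \E_\Q\{\Var_\Q(\bA\mid\bV,T)\mid U=u\}\succeq\kappa\Var_\Q(\bA\mid U=u).
    \label{eq:goal}
\end{equation}
Every function of $U$ is affine in $\bV$, so \cref{eq:schur} gives
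\begin{equation}
    \JC\succeq m\,\E_\Q\{\Var_\Q(\bA\mid\bV,T)\}\succeq\kappa\, m\,\E_\Q\{\Var_\Q(\bA\mid U)\}\succeq\kappa\JO .
    \label{eq:chain}
\end{equation}
It therefore suffices to prove \cref{eq:goal}. From now on we condition on $U=u$ and omit it from the notation. Then
$\bA\ind\bV$ under $\P$, and $G(t;\bl)=G(t;\bv)=\P(C\geq t\mid\bV=\bv)$.

Put $B_{\bv}:=e^{\bgamma^\top\bv}B$, and let $B^c_{\bv}$ be its continuous part. For $\eta\in\R$ define
\begin{align*}
    S_\eta(t;\bv) &:= \exp\{-e^\eta B^c_{\bv}(t)\}\prod_{y\leq t}\{1+e^\eta\delta B_{\bv}(y)\}^{-1}, \\
    \omega_\eta(\bv,t) &:= \frac{e^\eta S_\eta(t-;\bv)}{\{1+e^\eta\delta B_{\bv}(t)\}^2}, \hspace{8mm}
    \varrho(\d\bv,\d t):=\P(\bV\in\d\bv)\,G(t;\bv)\,\d B_{\bv}(t).
\end{align*}
Put $W(\eta):=\int\omega_\eta\,\d\varrho\in(0,1]$ and $k_\eta:=\omega_\eta/W(\eta)$. By \cref{eq:mu},
\begin{equation}
    \Q(\d\ba,\d\bv,\d t)\propto\P(\bA\in\d\ba)\,\omega_{\btheta^\top\ba}(\bv,t)\,\varrho(\d\bv,\d t).
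    \label{eq:factor}
\end{equation}
Thus under $\Q$, the pair $(\bV,T)$ given $\bA$ has $\varrho$-density $k_{\btheta^\top\bA}$. The law of $\bA$ has the same null
sets under $\Q$ as under $\P$.

\subsection{Reduction to two points}

For probability densities $k,k'$ and $q\in(0,1)$ define
\begin{equation*}
    O_q(k,k'):=\int\frac{kk'}{(1-q)k+qk'} .
\end{equation*}
Because $(1-q)k+qk'$ integrates to one, the Cauchy--Schwarz inequality gives
\begin{equation}
    O_q(k,k')\geq\left(\int\sqrt{kk'}\right)^2 .
    \label{eq:hell}
\end{equation}
The next lemma is the variance form of the two-point reduction of \citet{ordentlich2022strong}. We include a direct proof.

\begin{lem}
\label{lem:two}
    Let $Z$ have law $\Pi$, and let $Y$ given $Z=z$ have density $k_z$. Suppose that $O_q(k_z,k_{z'})\geq\kappa$ for all
    $q\in(0,1)$ and $\Pi\otimes\Pi$-almost all $(z,z')$. Then $\E\Var\{f(Z)\mid Y\}\geq\kappa\Var f(Z)$ for all $f\in L_2(\Pi)$.
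\end{lem}

\begin{proof}
    If $Z$ takes the values $z,z'$ with probabilities $1-q,q$, then Bayes' rule gives
    \begin{equation*}
        \E\Var\{f(Z)\mid Y\}=\{f(z)-f(z')\}^2q(1-q)\,O_q(k_z,k_{z'})=O_q(k_z,k_{z'})\Var f(Z).
    \end{equation*}
    In general, we may assume that $\E f(Z)=0$ and $a:=\E\max\{f(Z),0\}>0$. For $f(z)>0>f(z')$, let $\Pi_{z,z'}$ be the law on
    $\{z,z'\}$ under which $f$ has mean zero. It gives $z$ the mass $-f(z')/\{f(z)-f(z')\}$. Put
    \begin{equation*}
        \xi(\d z,\d z'):=a^{-1}\{f(z)-f(z')\}\,I\{f(z)>0>f(z')\}\,\Pi(\d z)\,\Pi(\d z').
    \end{equation*}
    Then $\int\Pi_{z,z'}\,\d\xi$ is the restriction of $\Pi$ to $\{f\neq0\}$. Hence for every function $g$,
    \begin{equation*}
        \E\{f(Z)-g(Y)\}^2\geq\int\E_{\Pi_{z,z'}}\{f(Z)-g(Y)\}^2\,\d\xi
        \geq\kappa\int\E_{\Pi_{z,z'}}f(Z)^2\,\d\xi=\kappa\Var f(Z). \qedhere
    \end{equation*}
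\end{proof}

\section{Proofs for Section \ref{sec:bound}}

\subsection{The renewal construction and Theorem \ref{thm:cens}}

\begin{lem}
\label{lem:renew}
    Suppose that $B$ is continuous. There is a Markov kernel, not depending on $\eta$, that maps the exponential law with rate
    $e^\eta$ to the law with $\varrho$-density $k_\eta$, for every $\eta\in\R$.
\end{lem}

\begin{proof}
    Put $r:=e^\eta$, $H:=B_{\bV}(C)\in[0,\infty]$ and $B_{\bv}^{-1}(x):=\inf\{t:B_{\bv}(t)\geq x\}$. For bounded measurable
    $f$, Fubini's theorem and the substitution $x=B_{\bv}(t)$ give
    \begin{equation}
        \int f\omega_\eta\,\d\varrho=\E\int_0^{H}f\{\bV,B_{\bV}^{-1}(x)\}\,re^{-rx}\,\d x .
        \label{eq:renew}
    \end{equation}
    In particular $W(\eta)=1-\E e^{-rH}$, and so $\P(H>0)>0$.

    Let $(\bV_j,H_j)$, $j\geq1$, be independent copies of $(\bV,H)$. Put $\Sigma_0:=0$ and $\Sigma_j:=H_1+\dots+H_j$, which
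    tends to infinity almost surely. Given an input $x>0$, find the $N$ with $\Sigma_{N-1}<x\leq\Sigma_N$ and output
    \begin{equation*}
        \bigl(\bV_N,\;B_{\bV_N}^{-1}(x-\Sigma_{N-1})\bigr).
    \end{equation*}
    This rule does not use $\eta$. Let the input be exponential with rate $r$ and independent of the copies. Summing over the
    values of $N$ and using \cref{eq:renew}, the mean of $f$ at the output is
    \begin{equation*}
        \sum_{j\geq1}\E\bigl(e^{-r\Sigma_{j-1}}\bigr)\int f\omega_\eta\,\d\varrho
        =\frac{\int f\omega_\eta\,\d\varrho}{1-\E e^{-rH}}=\int fk_\eta\,\d\varrho . \qedhere
    \end{equation*}
\end{proof}

Now draw $\bA$ from its law under $\Q$. Given $\bA$, draw $T^0$ from the exponential law with rate $e^{\btheta^\top\bA}$, and
apply the kernel to $T^0$ to obtain $(\bV,T)$. Then $(\bA,\bV,T)$ has law $\Q$, and $\bA\ind(\bV,T)\mid T^0$. Therefore
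\begin{equation}
    \E_\Q\Var_\Q(\bA\mid\bV,T)\succeq\E\Var(\bA\mid T^0,\bV,T)=\E\Var(\bA\mid T^0).
    \label{eq:garble}
\end{equation}
When $\bV$ is empty, the right side is $\IC^0$ by \cref{prop:info}. Also $m=\P(\Delta=1)$ and $\Var_\Q(\bL)=\IO^0$. This proves
\cref{thm:cens}. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:events}}

Write $f_r(t):=re^{-rt}$. The substitution $x=e^{-Rt}$ shows that $O_q(f_1,f_R)$ is the integral in \cref{eq:kappa}. Its
integrand in $t$ is at most $f_1+f_R$, so it is continuous in $q\in[0,1]$. It equals one at both endpoints, and it is less than
one in between when $R>1$. The minimum is then attained in $(0,1)$.

We first check that $\kappa$ is nonincreasing. Apply \cref{lem:renew} with $\bV$ empty, $B(t)=t$ and $C$ exponential with rate
$\lambda>0$. The kernel maps $(f_1,f_R)$ to $(f_{1+\lambda},f_{R+\lambda})$. After rescaling time, this pair is $(f_1,f_{R_1})$
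with $R_1=(R+\lambda)/(1+\lambda)$, and every $R_1\in(1,R)$ arises in this way. Applying \cref{eq:garble} to a binary covariate
gives $O_q(f_1,f_{R_1})\geq O_q(f_1,f_R)$.

It follows that $O_q(f_r,f_{r'})\geq\kappa(R)$ for all $q$ whenever $r/r'\in[1/R,R]$. \Cref{lem:two}, applied to each contrast
$\bz^\top\bA$, gives $\E\Var(\bA\mid T^0)\succeq\kappa(R)\Var_\Q(\bA)$. With \cref{eq:garble} this is \cref{eq:goal}, and so
$\JC\succeq\kappa(R)\JO$. Equality holds when $\bV$ is empty, there is no censoring, $B(t)=t$, $\theta=\log R$, and $A$ is
Bernoulli with the minimizing probability $q$.

Next, $\int\sqrt{f_1f_R}=\psi(R)^{1/2}$. Equality in \cref{eq:hell} would force $f_R/f_1$ to take at most two values. Hence
$\kappa(R)>\psi(R)$ for $R>1$.

For the asymptotics, note that $f_1\leq f_R$ on $[0,(\log R)/(R-1)]$. Thus
\begin{equation*}
    O_q(f_1,f_R)\geq\int\min(f_1,f_R)\geq1-\exp\{-(\log R)/(R-1)\}\sim(\log R)/R .
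\end{equation*}
Conversely, take $q=1-1/\log R$ and $t_1=(\log R+\log\log R)/R$. The integrand of $O_q$ is at most $1/q$ on $[0,t_1]$ and at most
$f_R/(1-q)$ afterwards. So $\kappa(R)\leq t_1/q+1/R\sim(\log R)/R$. This proves \cref{thm:main}.

For \cref{cor:events}, take $U$ constant. \Cref{eq:schur,eq:chain} give
$\kappa(R)\,m\Var_\Q(A)\leq\JC\leq m\Var_\Q(A)$, and $nm\Var_\Q(A)=d_0d_1/(d_0+d_1)$. \qed

\subsection{The telescoping inequality and Theorem \ref{thm:ties}}

With ties we replace the renewal construction by the following inequality.

\begin{lem}
\label{lem:tele}
    Let $\eta_1=\eta_0+\log R$ with $R\geq1$, and put $\rho:=R^{-1/2}$ and $c:=(\rho+\rho^{-1})/2$. Let $d\geq0$ and $K$ satisfy
    \begin{equation}
        K\geq 2c+\frac d\rho+h\left\{2(c-1)-\frac{d(1-\rho^2)}{\rho}\right\}
        \label{eq:K}
    \end{equation}
    for $h=0$ and for every discrete hazard $h=e^{\eta_1}\delta B_{\bv}(t)/\{1+e^{\eta_1}\delta B_{\bv}(t)\}$, for almost all
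    $\bv$. Then
    \begin{equation*}
        W(\eta_0)+(1+d)\,W(\eta_1)\leq K\int\sqrt{\omega_{\eta_0}\omega_{\eta_1}}\,\d\varrho .
    \end{equation*}
\end{lem}

\begin{proof}
    Fix $\bv$. Absorb $e^{\eta_0}$ into $B_{\bv}$ and call the result $B$, so that the two relative risks are $1$ and $R$. Write
    $\omega_0,\omega_1$ for the corresponding weights and $x_0,x_1$ for the square roots of the survival functions. Then
    $x_1\leq x_0$. The function $\Phi:=(x_0-x_1)^2$ is nonnegative and of bounded variation, with $\Phi(0)=0$. We claim that, as
    measures in $t$,
    \begin{equation}
        \bigl\{\omega_0+(1+d)\omega_1-K\sqrt{\omega_0\omega_1}\bigr\}\,\d B\leq-\d\Phi .
        \label{eq:tele}
    \end{equation}
    Given the claim, the integral of the left side over $(0,t]$ is at most $-\Phi(t)\leq0$ for every $t$, and hence also for
    $t=\infty$. Setting $t=C$ and averaging over $(\bV,C)$ proves the lemma. It remains to verify \cref{eq:tele} on the
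    continuous part of $B$ and at each jump.

    \emph{The continuous part.} Here $\omega_0=x_0^2$ and $\omega_1=Rx_1^2$. The chain rule gives
    $-\d\Phi=(x_0-x_1)(x_0-Rx_1)\,\d B$. By \cref{eq:K} with $h=0$, we have $K\sqrt R\geq1+(1+d)R$. The expression in braces in
    \cref{eq:tele} is therefore at most
    \begin{equation*}
        (x_0-x_1)\{x_0-(1+d)Rx_1\}\leq(x_0-x_1)(x_0-Rx_1).
    \end{equation*}

    \emph{A jump.} Let $a:=\delta B(t)>0$, and now write $x_i$ for $x_i(t-)$. Put $h_0:=a/(1+a)$, $h_1:=Ra/(1+Ra)$ and
    $y_i:=1-h_i$. Then $\omega_ia=x_i^2h_iy_i$ and
    \begin{equation*}
        -\delta\Phi=x_0^2h_0+x_1^2h_1-2x_0x_1\bigl(1-\sqrt{y_0y_1}\bigr).
    \end{equation*}
    The right side of \cref{eq:tele} minus the left side is
    \begin{equation*}
        x_0^2h_0^2+x_1^2h_1^2-d\,x_1^2h_1y_1+x_0x_1\bigl(K\sqrt{h_0h_1y_0y_1}-2+2\sqrt{y_0y_1}\bigr).
    \end{equation*}
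    Since $x_0^2h_0^2+x_1^2h_1^2\geq2x_0x_1h_0h_1$ and $x_1^2\leq x_0x_1$, this is at least $x_0x_1\Xi$, where
    \begin{equation*}
        \Xi:=2h_0h_1-d\,h_1y_1+K\sqrt{h_0h_1y_0y_1}-2+2\sqrt{y_0y_1}.
    \end{equation*}
    Put $g:=a\sqrt R$ and $D:=\{(1+a)(1+Ra)\}^{1/2}$, so that $D^2=1+2cg+g^2$. Then
    \begin{equation*}
        h_0h_1=\frac{g^2}{D^2}, \hspace{5mm} y_0y_1=\frac1{D^2}, \hspace{5mm}
        h_1y_1=\frac{g}{D^2}\cdot\frac{1-(1-\rho^2)h_1}{\rho}.
    \end{equation*}
    Substitution gives
    \begin{equation*}
        \frac{D^2}{g}\,\Xi=K-\frac d\rho-4c+\frac{d(1-\rho^2)}{\rho}h_1+\frac{2(D-1)}{g}.
    \end{equation*}
    Both $D$ and $1+g$ are at most $1+Ra=1/y_1$, and so
    \begin{equation*}
        D-(1+g)=\frac{2(c-1)g}{D+1+g}\geq(c-1)g\,y_1 .
    \end{equation*}
    That is, $(D-1)/g\geq c-(c-1)h_1$. Hence $\Xi\geq0$ by \cref{eq:K} with $h=h_1$.
\end{proof}

By \cref{lem:tele} and the arithmetic--geometric mean inequality,
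\begin{equation}
    \int\sqrt{k_{\eta_0}k_{\eta_1}}\,\d\varrho\geq\frac{2\sqrt{1+d}}{K}.
    \label{eq:aff}
\end{equation}
We make two choices of $(d,K)$. The first is
\begin{equation}
    d=\frac{1-\rho}{1+\rho}, \hspace{8mm} K=2c+\frac d\rho=\rho+\frac{1+d}{\rho}.
    \label{eq:choice}
\end{equation}
Then $d(1-\rho^2)/\rho=(1-\rho)^2/\rho=2(c-1)$, so \cref{eq:K} holds for every $h$. Also $(1+d)R=R_\star$, so the square of the
right side of \cref{eq:aff} is $\psi(R_\star)$. The second choice is $d=0$ and $K=2c+2(c-1)\bar h$. It satisfies \cref{eq:K}
for $0\leq h\leq\bar h$ and gives the square $\{c+(c-1)\bar h\}^{-2}$.

Both squares are nonincreasing in $R$. They therefore apply to almost every pair of values of $\btheta^\top\bA$, since these
differ by at most $\log R$. Now \cref{eq:hell} and \cref{lem:two} give \cref{eq:goal} with either constant. This proves
\cref{thm:ties}. \qed

\subsection{Proof of Proposition \ref{prop:dep}}

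Change the time scale to $x=r_0B(t)$, which is $\Q$-almost surely one-to-one. Under $\Q$, the new time given $\bL=\bl$ has
density proportional to
\begin{equation*}
    \widetilde G(x)\exp\left\{-\int_0^x r(y,\bl)\,\d y\right\}, \hspace{8mm} 1\leq r(y,\bl)\leq R_+ .
\end{equation*}
Here $\widetilde G$ is nonincreasing, does not depend on $\bl$, and vanishes beyond $r_0B(\infty)$. Where
$\widetilde G(x)>0$, the hazard $\zeta_{\bl}(x)$ of this density satisfies
\begin{equation*}
    \int_0^\infty e^{-R_+y}\,\widetilde G(x+y)\,\d y\leq\frac{\widetilde G(x)}{\zeta_{\bl}(x)}
    \leq\int_0^\infty e^{-y}\,\widetilde G(x+y)\,\d y .
\end{equation*}
The upper bound equals $R_+\int_0^\infty e^{-R_+y}\widetilde G(x+R_+y)\,\d y$, which is at most $R_+$ times the lower bound.
Hence the hazards $\zeta,\zeta'$ at two covariate values have ratio in $[1/R_+,R_+]$, and
$\sqrt{\zeta\zeta'}\geq\psi(R_+)^{1/2}(\zeta+\zeta')/2$. Let $F,F'$ be the corresponding survival functions. The affinity of the
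two densities is
\begin{equation*}
    \int\sqrt{\zeta\zeta'}\sqrt{FF'}\,\d x\geq\psi(R_+)^{1/2}\int-\d\sqrt{FF'}=\psi(R_+)^{1/2}.
\end{equation*}
Apply \cref{eq:hell} and \cref{lem:two}. \qed

\section{Proofs for Section \ref{sec:wide}}

\subsection{A bound on the score}

Keep the notation of \cref{sec:reduce}, and put $s_\eta:=\partial_\eta\log\omega_\eta$. Direct differentiation gives
$s_\eta=1-\Lambda(t-)-2\delta\Lambda(t)$, where $\Lambda$ is the cumulative hazard at $(\eta,\bv)$. In particular,
$|s_\eta|\leq1+3e^\eta B_{\bv}(t)$.

\begin{lem}
\label{lem:score}
    For every $\eta$, $\int(s_\eta+1/4)^2k_\eta\,\d\varrho\leq25/16$. If $B$ is continuous, then also
    $\int s_\eta^2k_\eta\,\d\varrho\leq1$.
\end{lem}

\begin{proof}
    Apply \cref{lem:tele} with $\eta_0=\eta$, $R=e^\epsilon$ and $K=\rho+(1+d)/\rho$. Completing the square gives
    \begin{equation*}
        \int\left(\sqrt{\omega_\eta}-\frac K2\sqrt{\omega_{\eta+\epsilon}}\right)^2\d\varrho
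        \leq\frac14\left(\frac{1+d}{\rho}-\rho\right)^2W(\eta+\epsilon),
    \end{equation*}
    and $W(\eta+\epsilon)\leq e^\epsilon W(\eta)$. With $d$ as in \cref{eq:choice}, we have $d=\epsilon/4+O(\epsilon^2)$. Thus
    $K/2=1+\epsilon/8+O(\epsilon^2)$ and $(1+d)/\rho-\rho=5\epsilon/4+O(\epsilon^2)$. Divide by $\epsilon^2/4$ and let
    $\epsilon\downarrow0$. The integrand converges to $(s_\eta+1/4)^2\omega_\eta$, and Fatou's lemma gives the first claim. If
    $B$ is continuous we may take $d=0$, and the same steps give the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}

Let $f_1,\dots,f_p$ be affine functions of $\bL$ that are centered and orthonormal under $\Q$. Put $\eta:=\bbeta^\top\bL$ and
$\bar k(t):=\E_\Q k_\eta(t)$. Then $\E_\Q(f_j\mid T=t)=\E_\Q\{f_jk_\eta(t)\}/\bar k(t)$. By Bessel's inequality,
\begin{equation*}
    \sum_{j=1}^p(1-e_j)=\int\frac{\sum_j[\E_\Q\{f_jk_\eta(t)\}]^2}{\bar k(t)}\,\d\varrho
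    \leq\int\frac{\E_\Q k_\eta(t)^2}{\bar k(t)}\,\d\varrho-1
    \leq\int\sup_\eta k_\eta\,\d\varrho-1 .
\end{equation*}
The supremum is over an interval $[\eta_-,\eta_-+\log R]$.

If $B$ is continuous, \cref{thm:cens} allows us to pass to the uncensored exponential model. Splitting the integral at $1/R$
and $1$ gives
\begin{equation*}
    \int_0^\infty\sup_{1\leq r\leq R}re^{-rt}\,\d t=(1-e^{-1})+e^{-1}\log R+e^{-1}=1+e^{-1}\log R .
\end{equation*}

For general $B$, \cref{lem:score} and Fubini's theorem show that $W$ is locally absolutely continuous, with
$W'=\int s_\eta\omega_\eta\,\d\varrho$ almost everywhere. So $\partial_\eta k_\eta=(s_\eta-\bar s_\eta)k_\eta$, where
$\bar s_\eta:=\int s_\eta k_\eta\,\d\varrho$. By \cref{lem:score}, the variance of $s_\eta$ under $k_\eta$ is at most $25/16$.
Therefore
\begin{equation*}
    \int(\partial_\eta k_\eta)_+\,\d\varrho=\frac12\int|s_\eta-\bar s_\eta|\,k_\eta\,\d\varrho\leq\frac58 .
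\end{equation*}
Finally, $\sup_\eta k_\eta\leq k_{\eta_-}+\int_{\eta_-}^{\eta_-+\log R}(\partial_\eta k_\eta)_+\,\d\eta$. Integrating with respect
to $\varrho$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:gauss}}

We verify \cref{eq:goal}. Under $\P$, let $\eta:=\btheta^\top\bA$ have mean $\eta_0$ and variance $\sigma_0^2\leq\sigma^2$. If
$\sigma_0=0$, then $\bA\ind(\bV,T)$ under $\Q$ and there is nothing to prove. Otherwise write $\bA=\bb\eta+\beps$, with $\beps$
independent of $\eta$ under $\P$. By \cref{eq:factor}, $\beps$ is independent of $(\eta,\bV,T)$ under $\Q$. Hence
\begin{equation}
\begin{split}
    \E_\Q\Var_\Q(\bA\mid\bV,T)&=\bb\bb^\top\E_\Q\Var_\Q(\eta\mid\bV,T)+\Var(\beps), \\
    \Var_\Q(\bA)&=\bb\bb^\top\Var_\Q(\eta)+\Var(\beps),
\end{split}
\label{eq:decomp}
\end{equation}
and it suffices to treat $\eta$.

We adapt the proof of the van Trees inequality \citep{gill1995applications}. Put $\zeta:=(\eta-\eta_0)/\sigma_0^2-s_\eta$, which
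is minus the derivative in $\eta$ of the log density of $(\eta,\bV,T)$ under $\Q$. By \cref{lem:score}, $\zeta\in L_2(\Q)$ and
$\Var_\Q(s_\eta)\leq\nu$. For fixed $(\bv,t)$, the density and its derivative decay at a Gaussian rate in $\eta$. Integration by
parts gives $\E_\Q(\zeta\mid\bV,T)=0$ and $\E_\Q(\zeta\eta)=1$. By the Cauchy--Schwarz inequality,
\begin{equation*}
    \E_\Q\Var_\Q(\eta\mid\bV,T)\geq1/\E_\Q\zeta^2 .
\end{equation*}
On the other hand,
\begin{equation*}
    \nu\geq\Var_\Q\left(\frac{\eta}{\sigma_0^2}-\zeta\right)
    =\frac{\Var_\Q(\eta)}{\sigma_0^4}-\frac{2}{\sigma_0^2}+\E_\Q\zeta^2
    \geq\frac{2}{\sigma_0^2}\left[\bigl\{\Var_\Q(\eta)\,\E_\Q\zeta^2\bigr\}^{1/2}-1\right].
\end{equation*}
Thus $\Var_\Q(\eta)\,\E_\Q\zeta^2\leq(1+\nu\sigma_0^2/2)^2$. Combining the two bounds gives the result. \qed

\subsection{Proof of Theorem \ref{thm:weibull}}

The Weibull baseline scores correspond to $g(t)\in\operatorname{span}(1,\log t)$. As in the proof of \cref{prop:info}, $\IW/m$ is
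the residual covariance of the linear regression of $\bL$ on $Y:=\log T$ under $\Q$.

First let $p=1$, and call this residual variance $v$. Write $\mathcal H$ for differential entropy under $\Q$, and suppose that
$\mathcal D(L,Y)<\infty$. The Gaussian law maximizes entropy for a given variance. This fact and Jensen's inequality give
$\E_\Q\Var_\Q(L\mid Y)\geq e^{2\mathcal H(L\mid Y)}/(2\pi e)$; see \citet[Section 8.6]{cover2006elements}. By the chain rule,
\begin{equation*}
    \mathcal D(L,Y)=\mathcal D(Y)+\tfrac12\log(2\pi ev)-\mathcal H(L\mid Y)\geq\tfrac12\log(2\pi ev)-\mathcal H(L\mid Y).
\end{equation*}
Therefore
\begin{equation}
    \IC\geq e^{-2\mathcal D(L,Y)}\,\IW ,
    \label{eq:ent}
\end{equation}
and this is trivial when the divergence is infinite.

Without censoring, $Z:=\alpha+kY+\beta L$ is independent of $L$ and has density $\exp(z-e^z)$. The divergence $\mathcal D$ is
invariant under invertible affine maps and additive over independent coordinates, so
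$\mathcal D(L,Y)=\mathcal D(L)+\mathcal D(Z)$. The variable $Z$ has entropy $1+\gamma_{\mathrm E}$ and variance $\pi^2/6$. Hence
\begin{equation*}
    e^{-2\mathcal D(Z)}=\frac{e^{2+2\gamma_{\mathrm E}}}{2\pi e\cdot\pi^2/6}=\kappa_{\mathrm{Wei}},
\end{equation*}
which proves (b).

For (a), the claim is immediate if $\bbeta^\top\bL$ is constant. Otherwise, the decomposition in \cref{eq:decomp} holds for the
linear residual covariance as well as for the conditional one. Apply (b) to the Gaussian scalar $\bbeta^\top\bL$.

For (c), the density of $(L,Y)$ under $\Q$ is proportional to the product of the density of $L$, the function $\exp(z-e^z)$ at
$z=\alpha+ky+\beta\ell$, and $\P(C\geq e^y)$. It is therefore log-concave. Standardize it by an affine map to have mean zero and
identity covariance. A standardized log-concave density on $\R^2$ is bounded by an absolute constant $K_0$
\citep[Theorem 5.14]{lovasz2007geometry}. Its entropy is then at least $-\log K_0$, so $\mathcal D(L,Y)\leq\log(2\pi eK_0)$.
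\Cref{eq:ent} gives (c) with $\kappa_0=(2\pi eK_0)^{-2}$. \qed

\begin{thebibliography}{99}

\bibitem[Andersen and Gill(1982)]{andersen1982cox}
Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study.
\emph{Annals of Statistics}, 10:1100--1120.

\bibitem[Baer(2026)]{baer2026ties}
Baer, B. R. (2026). Semiparametric efficient estimation of the Cox regression coefficient when there can be ties.
arXiv:2608.11399.

\bibitem[Bayarri and DeGroot(1987)]{bayarri1987information}
Bayarri, M. J. and DeGroot, M. H. (1987). Information in selection models. In \emph{Probability and Bayesian Statistics}.
Plenum.

\bibitem[Begun et~al.(1983)]{begun1983information}
Begun, J. M., Hall, W. J., Huang, W.-M., and Wellner, J. A. (1983). Information and asymptotic efficiency in
parametric--nonparametric models. \emph{Annals of Statistics}, 11:432--452.

\bibitem[Blackwell(1953)]{blackwell1953equivalent}
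Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24:265--272.

\bibitem[Cover and Thomas(2006)]{cover2006elements}
Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}, 2nd edition. Wiley.

\bibitem[Cox(1972)]{cox1972regression}
Cox, D. R. (1972). Regression models and life-tables. \emph{Journal of the Royal Statistical Society, Series B}, 34:187--220.

\bibitem[Efron(1977)]{efron1977efficiency}
Efron, B. (1977). The efficiency of Cox's likelihood function for censored data.
\emph{Journal of the American Statistical Association}, 72:557--565.

\bibitem[Gill and Levit(1995)]{gill1995applications}
Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound.
\emph{Bernoulli}, 1:59--79.

\bibitem[Hodges and Lehmann(1956)]{hodges1956efficiency}
Hodges, J. L. and Lehmann, E. L. (1956). The efficiency of some nonparametric competitors of the $t$-test.
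\emph{Annals of Mathematical Statistics}, 27:324--335.

\bibitem[Iyengar et~al.(1999)]{iyengar1999fisher}
Iyengar, S., Kvam, P., and Singh, H. (1999). Fisher information in weighted distributions.
\emph{Canadian Journal of Statistics}, 27:833--841.

\bibitem[Jullum and Hjort(2019)]{jullum2019price}
Jullum, M. and Hjort, N. L. (2019). What price semiparametric Cox regression? \emph{Lifetime Data Analysis}, 25:406--438.

\bibitem[Kalbfleisch(1974)]{kalbfleisch1974efficiency}
Kalbfleisch, J. D. (1974). Some efficiency calculations for survival distributions. \emph{Biometrika}, 61:31--38.

\bibitem[Kay(1979)]{kay1979further}
Kay, R. (1979). Some further asymptotic efficiency calculations for survival data regression models.
\emph{Biometrika}, 66:91--96.

\bibitem[Lov\'asz and Vempala(2007)]{lovasz2007geometry}
Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms.
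\emph{Random Structures \& Algorithms}, 30:307--358.

\bibitem[Oakes(1977)]{oakes1977asymptotic}
Oakes, D. (1977). The asymptotic information in censored survival data. \emph{Biometrika}, 64:441--448.

\bibitem[Ordentlich and Polyanskiy(2022)]{ordentlich2022strong}
Ordentlich, O. and Polyanskiy, Y. (2022). Strong data processing constant is achieved by binary inputs.
\emph{IEEE Transactions on Information Theory}, 68:1480--1481.

\bibitem[Polyanskiy and Wu(2017)]{polyanskiy2017strong}
Polyanskiy, Y. and Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In
\emph{Convexity and Concentration}. Springer. arXiv:1508.06025.

\bibitem[Rubinstein et~al.(1981)]{rubinstein1981planning}
Rubinstein, L. V., Gail, M. H., and Santner, T. J. (1981). Planning the duration of a comparative clinical trial with loss to
follow-up and a period of continued observation. \emph{Journal of Chronic Diseases}, 34:469--479.

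\bibitem[van~der Vaart(1998)]{van1998asymptotic}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Yang et~al.(2026)]{yang2026sample}
Yang, C., Liu, B., and Li, F. (2026). Sample size and power calculations for causal inference with time-to-event outcomes.
arXiv:2605.10088.

\end{thebibliography}
\end{document}
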